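\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ree}{\textnormal{Re}\,}
\newcommand{\Imm}{\textnormal{Im}\,}
\newcommand{\Exp}{\textnormal{Exp}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\ba}{\mathbf{a}}

\numberwithin{equation}{section}

\begin{document}

\title{Differential operators on entire functions as full shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Birkhoff's translation operator on the space of entire functions is topologically conjugate to the two-sided full shift over $\C^\N$. A differential operator $\varphi(D)$ whose symbol has completely regular growth is conjugate to the one-sided full shift if and only if the conjugate indicator diagram of $\varphi$ is not contained in a ray starting at the origin. This rests on a characterization of all operators on Fr\'echet--Schwartz spaces that are conjugate to the one-sided full shift.
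\end{abstract}

\section{Introduction}

Let $T:X\to X$ and $S:Y\to Y$ be continuous self-maps of topological spaces. We call $S$ \textbf{quasi-conjugate} to $T$ if $\Phi\circ T=S\circ\Phi$ for some continuous $\Phi:X\to Y$ with dense range. If $\Phi$ can be taken to be a homeomorphism, the two maps are \textbf{conjugate} and we write $T\cong S$. The map $\Phi$ is not required to be linear. A quasi-conjugacy carries hypercyclic and frequently hypercyclic vectors to vectors of the same kind, and conjugate maps have identical topological dynamics.

By a \textbf{symbol} we mean a non-constant entire function $\varphi(z)=\sum c_nz^n$ of exponential type. It induces the differential operator
\[
\varphi(D):H(\C)\to H(\C),\qquad f\mapsto\sum_{n=0}^\infty c_nf^{(n)},
\]
where $H(\C)$ is the Fr\'echet space of entire functions. With $e_a(z):=e^{az}$, the operator $e_a(D)$ is the translation $f\mapsto f(\cdot+a)$. Its hypercyclicity goes back to G. D. Birkhoff \cite{Bi}, and that of $D$ to G. R. MacLane \cite{Ma}. In fact every $\varphi(D)$ is chaotic \cite{GS} and frequently hypercyclic \cite{BG}.

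In \cite{BM}, H.-P. Beise and J. M\"uller study the growth of (frequently) hypercyclic functions by means of an integral transform which quasi-conjugates differential operators to one another. The transform acts on spaces of functions of exponential type, and they point out that it is not continuous for the topology of $H(\C)$. This leaves the question of how the operators $\varphi(D)$ are related on $H(\C)$ itself, and of what kind of dynamical system they are.

For polynomial symbols, the transmutation theorem of J. Delsarte and J.-L. Lions \cite{DL} shows that operators of the same order are linearly conjugate. Topological classifications have been studied for linear maps in finite dimension \cite{KR} and for certain weighted shifts \cite{HLC}. It is also known that linear operators can contain very general systems: every compact system in \cite{Fe}, and every free ergodic system, in the measurable sense, in \cite{GW}. For the translation group on $H(\C)$, measurable and Borel results in this direction are given in \cite{We}, \cite{SSW} and \cite{DS}. To our knowledge, no topological model has been available for the whole of a differential operator of infinite order.

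We show that the model is often the simplest one possible. Let $\omega:=\C^\N$ and $\N_0:=\N\cup\{0\}$. The \textbf{two-sided} and the \textbf{one-sided full shift} are the maps
\[
\sigma:\omega^\Z\to\omega^\Z\quad\textnormal{and}\quad\sigma_+:\omega^{\N_0}\to\omega^{\N_0},\qquad (y_n)_n\mapsto(y_{n+1})_n,
\]
with respect to the product topologies.

\begin{theorem}\label{thm1}
Birkhoff's operator $e_1(D)$ on $H(\C)$ is conjugate to $\sigma$. More precisely, a symbol $\varphi$ satisfies $\varphi(D)\cong\sigma$ if and only if $\varphi=be_a$ with $a,b\neq0$.
\end{theorem}

No such conjugacy is linear, since $H(\C)$ has a continuous norm and $\omega^\Z$ has none.

For the one-sided shift, the growth of the symbol along rays is decisive. The \textbf{conjugate indicator diagram} $K(g)$ of an entire function $g$ of exponential type is the compact, convex set determined by
\[
\limsup_{r\to\infty}\frac{\log|g(rz)|}{r}=H_{K(g)}(z):=\sup\{\Ree(zu):u\in K(g)\}\qquad(z\neq0).
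\]
The function $g$ has \textbf{completely regular growth} if $\log|g(z)|=H_{K(g)}(z)+o(|z|)$ as $z\to\infty$ outside a union of discs whose centres $z_j$ and radii $r_j$ satisfy $\sum_{|z_j|\le r}r_j=o(r)$. This holds for all functions of type zero, for the Laplace transforms of compactly supported distributions on a line, and for all exponential polynomials $\sum P_je_{a_j}$, whose diagram is the convex hull of the $a_j$ (see \cite{Le}). A \textbf{ray} is a set $\{tu:t\ge0\}$ with $u\neq0$.

\begin{theorem}\label{thm2}
Let $\varphi$ be a symbol.
\begin{enumerate}
\item[(1)] If $\varphi$ has completely regular growth and $K(\varphi)$ is not contained in a ray, then $\varphi(D)\cong\sigma_+$.
\item[(2)] If $K(\varphi)$ is contained in a ray, then $\varphi(D)$ is not even quasi-conjugate to $\sigma_+$.
\end{enumerate}
\end{theorem}

Thus the operators that send $f$ to
\[
f(z+1)-f(z-1),\qquad f(z+1)+f(z+i),\qquad f'(z+1)+f(z-1),\qquad\int_{-1}^1f(z+t)\,dt
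\]
are all one and the same dynamical system. For any two of them, a homeomorphism of $H(\C)$ matches their orbits, and hence their periodic points, their invariant measures and their (frequently) hypercyclic functions. MacLane's operator and the forward difference $f(z+1)-f(z)$ are different from this system.

Theorem \ref{thm2}(1) comes from a general characterization. An operator is a continuous linear self-map of a complex Fr\'echet space $X$. A \textbf{backward orbit} of $x\in X$ under $T$ is a sequence $(x_n)_{n\ge0}$ with $x_0=x$ and $Tx_{n+1}=x_n$. We call $T$ \textbf{uniformly exact} if a backward orbit can be chosen for each $x\in X$ in such a way that $x_n\to0$ uniformly with respect to $x$. No regularity of this choice is assumed. Recall that $X$ is a \textbf{Schwartz space} if for every zero neighbourhood $U$ there is a zero neighbourhood which, for each $\gamma>0$, is covered by finitely many translates of $\gamma U$. The space $H(\C)$ is an example.

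\begin{theorem}\label{thm3}
An operator $T$ on a Fr\'echet--Schwartz space is conjugate to $\sigma_+$ if and only if $T$ is uniformly exact and $\dim\ker T=\infty$.
\end{theorem}

The models make many properties evident. We record two of them.

\begin{corollary}\label{cor}
Let $T$ be Birkhoff's operator or an operator as in Theorem \ref{thm2}(1).
\begin{enumerate}
\item[(1)] $T$ is conjugate to $T\oplus T$, to $T^n$ for all $n\in\N$ and to $\lambda T$ for all $\lambda\neq0$.
\item[(2)] Every homeomorphism of a Polish space is conjugate to the restriction of $T$ to a closed invariant subset of $H(\C)$. In the case of Theorem \ref{thm2}(1), this is true for every continuous self-map of a Polish space.
\end{enumerate}
\end{corollary}

Our last result is a transfer principle on $H(\C)$ that is valid for all symbols, but only in one direction.

\begin{theorem}\label{thm4}
For every symbol $\varphi$, the operator $\varphi(D)$ is quasi-conjugate to $e_1(D)$. Conversely, $e_1(D)$ is quasi-conjugate to $\varphi(D)$ only if $\varphi=be_a$ with $a,b\neq0$.
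\end{theorem}

The scheme of the proofs of Theorems \ref{thm1} and \ref{thm3} is the decomposition method of C. Bessaga and A. Pe{\l}czy\'nski, which is used for the topological classification of Fr\'echet spaces (see \cite{BP}). The new point is to carry it out equivariantly. We show that the operator is a direct factor of the shift and that the shift is a direct factor of the operator. Theorems \ref{thm1} and \ref{thm3} are proved in Sections \ref{s2} and \ref{s3}, and the remaining statements in Section \ref{s4}.

\section{Conjugacy of Translation Operators}\label{s2}

We use two classical theorems, both of which are proved in \cite{BP}. The \textbf{Anderson--Kadec theorem} says that every separable, infinite-dimensional Fr\'echet space $X$ is homeomorphic to $\omega$. Consequently, the shifts on $X^\Z$ and on $X^{\N_0}$ are conjugate to $\sigma$ and to $\sigma_+$, respectively. In particular, $\sigma\times\sigma\cong\sigma$ and $\sigma_+\times\sigma_+\cong\sigma_+$. The \textbf{Bartle--Graves theorem}, in the form due to E. Michael, says that a continuous linear surjection between Fr\'echet spaces has a continuous right inverse $b$ with $b(0)=0$.

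\begin{lemma}\label{select}
Let $L:Z\to X$ be a continuous linear map between Fr\'echet spaces and $\nu$ a continuous seminorm on $Z$. If every $x\in X$ has a preimage $\xi$ with $\nu(\xi)\le1$, then $L$ has a continuous right inverse $R$ with $\nu(R(x))\le1$ for all $x\in X$.
\end{lemma}

\begin{proof}
By homogeneity, each $x$ has a preimage $\xi_x$ with $\nu(\xi_x)\le1/2$. If $b$ is a Bartle--Graves inverse of $L$, then $y\mapsto\xi_x+b(y-x)$ is a continuous right inverse that satisfies $\nu<1$ near $x$. Both requirements are convex, so these maps can be glued by a locally finite partition of unity.
\end{proof}

\begin{proposition}\label{split}
Let $A$ and $B$ be operators on Fr\'echet spaces $W$ and $V$, let $Q:W\to V$ be a continuous linear surjection with $QA=BQ$, and put $Y:=\ker Q$. Suppose that for every continuous $d:V\to Y$ there is a continuous $c:V\to Y$ with
\begin{equation}\label{cohom}
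A\circ c-c\circ B=d.
\end{equation}
Then $A\cong A|_Y\times B$.
\end{proposition}

\begin{proof}
Let $b$ be a continuous right inverse of $Q$. The map $d:=b\circ B-A\circ b$ takes its values in $Y$. If $c$ solves (\ref{cohom}), then $s:=b+c$ is a right inverse of $Q$ with $A\circ s=s\circ B$. Hence $w\mapsto(w-s(Qw),Qw)$ is a conjugacy, with inverse $(y,v)\mapsto y+s(v)$.
\end{proof}

From now on, $\tau:=e_1(D)$. We solve (\ref{cohom}) by the series that is familiar from the Grobman--Hartman theorem (cf. \cite{BeM}). The stable and unstable projections are replaced by non-linear maps, and this is what allows unbounded data.

\begin{proposition}\label{green}
Let $B$ be a homeomorphism of a topological space $V$ and let $d:V\to H(\C)$ be continuous. Then there is a continuous $c:V\to H(\C)$ with $\tau\circ c-c\circ B=d$.
\end{proposition}

\begin{proof}
Put $S_+:=\{z:|z|\ge1,\ |\arg z|\le\pi/6\}$ and $S_-:=-S_+$. Let $Z$ be the space of pairs $(g_+,g_-)$ of entire functions with
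\[
\nu(g_+,g_-):=\sup_{z\in S_+}|g_+(z)|e^{|z|^2/2}+\sup_{z\in S_-}|g_-(z)|e^{|z|^2/2}<\infty.
\]
With the seminorms of $H(\C)^2$ and $\nu$, it is a Fr\'echet space.

The complement of $S_+\cup S_-$ in the Riemann sphere is connected, and it is locally connected at infinity. By Arakelyan's theorem \cite[Chapter IV]{Ga}, every function holomorphic near $S_+\cup S_-$ can be approximated uniformly on this set by entire functions. Given $f\in H(\C)$, we thus find $h\in H(\C)$ with $|h|\le1/2$ on $S_+$ and $|h(z)-f(z)e^{z^2}|\le1/2$ on $S_-$. Since $\Ree z^2\ge|z|^2/2$ on $S_\pm$, the functions $g_+(z):=h(z)e^{-z^2}$ and $g_-:=f-g_+$ satisfy $\nu(g_+,g_-)\le1$.

Lemma \ref{select}, applied to $(g_+,g_-)\mapsto g_++g_-$, now yields continuous maps $P_\pm:H(\C)\to H(\C)$ with $P_++P_-=\id$ and $\nu(P_+f,P_-f)\le1$ for all $f$. In particular,
\[
|(\tau^nP_+f)(z)|+|(\tau^{-n}P_-f)(z)|\le e^{-n^2/8}\qquad(f\in H(\C),\ n\ge2|z|+2).
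\]
Therefore the series
\[
c(v):=\sum_{n=0}^\infty\tau^{-n-1}P_-(d(B^nv))-\sum_{n=1}^\infty\tau^{n-1}P_+(d(B^{-n}v))
\]
converge in $H(\C)$, uniformly in $v$, and $c$ is continuous. In $\tau c(v)-c(Bv)$ all terms cancel except $P_-(d(v))+P_+(d(v))=d(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $X:=H(\C)$. The map
\[
Q:X^\Z\to X^\Z,\qquad(f_n)_n\mapsto(f_{n+1}-\tau f_n)_n
\]
commutes with the shift. It is surjective, because the equations can be solved recursively in both directions. Its kernel consists of the sequences $(\tau^nf)_n$, so the shift on the kernel is linearly conjugate to $\tau$. Propositions \ref{split} and \ref{green} and the Anderson--Kadec theorem give
\begin{equation}\label{first}
\sigma\cong\tau\times\sigma.
\end{equation}

Next, consider
\[
Q:X\to\omega^\Z,\qquad f\mapsto\big((f(n+ij))_{j\in\N}\big)_{n\in\Z}.
\]
We have $Q\tau=\sigma Q$, and $Q$ is surjective since an entire function can take prescribed values on a discrete set. The entire function
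\[
\theta(z):=\prod_{j=1}^\infty\big(1-e^{-2\pi j-2\pi iz}\big)
\]
has period $1$, and its zeros are simple and are exactly the points of $\Z+i\N$. Hence $f\mapsto\theta f$ is an isomorphism of $X$ onto $\ker Q$ that commutes with $\tau$. Propositions \ref{split} and \ref{green} now give $\tau\cong\tau\times\sigma$. Together with (\ref{first}), this proves $\tau\cong\sigma$.

If $a\neq0$ and $b=e^\beta$, then $f\mapsto e_\beta\, f(a\,\cdot)$ conjugates $be_a(D)$ and $\tau$. Conversely, if $\varphi(D)\cong\sigma$, then $\varphi(D)$ is injective. Since $\varphi(D)e_\lambda=\varphi(\lambda)e_\lambda$, the symbol has no zeros, and so $\varphi=be_a$ by Hadamard's theorem.
\end{proof}

\section{Uniformly Exact Operators}\label{s3}

In general there is no analogue of the function $\theta$, and most of this section is spent on finding a substitute. We first fix some terminology.

A \textbf{scale} on a Fr\'echet space $X$ is a sequence $0=q_0\le q_1\le\dots$ of continuous seminorms such that every continuous seminorm $p$ satisfies $p\le q_n$ for large $n$. The scale is \textbf{rapid} if, for every such $p$ and every $\lambda>0$, we even have $\lambda^np\le q_n$ for large $n$. It is \textbf{admissible} for $T$ if every $x\in X$ has a backward orbit with $q_n(x_n)\le1$ for all $n$. By homogeneity, the bound $1$ can then be replaced by any positive number.

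An operator is uniformly exact if and only if it has an admissible scale. Indeed, let $(p_k)$ be an increasing sequence of continuous seminorms such that every continuous seminorm lies below one of them. If $T$ is uniformly exact, there are $1\le N_1<N_2<\dots$ such that the chosen orbits satisfy $p_k(x_n)\le1$ for $n\ge N_k$. Then take $q_n:=p_k$ for $N_k\le n<N_{k+1}$ and $q_n:=0$ for $n<N_1$. The converse is clear.

For an admissible scale $q$, let $Z_q$ be the space of all backward orbits $\xi=(x_n)$ with
\[
\|\xi\|_q:=\sup_nq_n(x_n)<\infty.
\]
With the seminorms of $X^{\N_0}$ and $\|\cdot\|_q$, it is a Fr\'echet space. The map $\xi\mapsto x_0$ from $Z_q$ to $X$ is surjective and hence open. For a continuous seminorm $p$ on $X$, the seminorm $\sup_np(x_n)$ is continuous on $Z_q$, and so is $\sum_np(x_n)$ if $q$ is rapid.

The shift $\sigma_+$ is uniformly exact, as one sees by inserting zeros in front of a sequence. The property passes to factors in the following way.

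\begin{lemma}\label{factor}
Let $S$ on $Y$ and $T$ on $X$ be operators, with $S$ uniformly exact, and let $\Phi:Y\to X$ be continuous with $\Phi\circ S=T\circ\Phi$. Then the points of $\Phi(Y)-\Phi(0)$ have backward orbits that tend to $0$ uniformly. In particular, $T$ is uniformly exact if $\Phi$ is surjective.
\end{lemma}

\begin{proof}
Since $\Phi(0)$ is a fixed point of $T$, the map $\Phi-\Phi(0)$ sends backward orbits to backward orbits. It is continuous and vanishes at $0$.
\end{proof}

For the rest of the section, $X$ is a Fr\'echet--Schwartz space. Such a space is separable, its closed subspaces are again Schwartz spaces, and it has no bounded zero neighbourhood unless it is finite-dimensional (see \cite{MV}).

\begin{lemma}\label{rapid}
A uniformly exact operator $T$ on $X$ has a rapid admissible scale.
\end{lemma}

\begin{proof}
Let $r=(r_n)$ be an admissible scale and $k\in\N$. By openness, there is a zero neighbourhood $U_k$ whose points have backward orbits with $\|\xi\|_r\le1$ and $\sup_nr_k(x_n)\le1$. By the Schwartz property, there are $1\le m_1<m_2<\dots$ such that $\{r_{m_k}\le1\}$ is covered, for every $\gamma>0$, by finitely many translates $z+(\gamma/2)U_k$. Each centre $z$ has a backward orbit with $\|\xi\|_r\le\gamma/2$, and $r_k$ is bounded along this orbit.

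We add these orbits, take $\gamma:=(k+2)^{-m_{k+1}}$ and rescale. This gives a constant $C_k>0$ such that every $x$ with $r_{m_k}(x)\le\delta$, where $\delta>0$, has a backward orbit with
\begin{equation}\label{step}
r_k(x_n)\le C_k\delta\quad(n\ge0),\qquad r_{m_{k+1}}(x_{m_{k+1}})\le(k+2)^{-m_{k+1}}\delta.
\end{equation}
We call the passage from $x$ to $x_{m_{k+1}}$ a $k$-step. As $r_{m_k}\le r_{m_{k+1}}$, it may be followed by another $k$-step or by a $(k+1)$-step, with $\delta$ replaced by $(k+2)^{-m_{k+1}}\delta$.

Put $s_1:=m_1$ and $\delta_1:=1/C_1$. Given $s_k$ and $\delta_k$, choose $s_{k+1}$ such that $s_{k+1}-s_k$ is a positive multiple of $m_{k+1}$, and put $\delta_{k+1}:=\delta_k(k+2)^{-(s_{k+1}-s_k)}$. Since $k+2>k+1$, we can take $s_{k+1}$ so large that the inequality
\begin{equation}\label{gain}
C_k\delta_k\le k^{-s_k-m_{k+1}},
\end{equation}
which is true for $k=1$, also holds with $k+1$ in place of $k$.

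Now let $x\in X$. We follow a backward orbit with $r_{m_1}(x_{s_1})\le\delta_1$ up to time $s_1$, and for each $k$ we continue with $k$-steps from time $s_k$ to time $s_{k+1}$. If $n$ belongs to a $k$-step that starts at time $s$, then (\ref{step}) and (\ref{gain}) give
\[
r_k(x_n)\le C_k\delta_k(k+2)^{-(s-s_k)}\le k^{-s-m_{k+1}}\le k^{-n}.
\]
Thus $q_n:=k^nr_k$ for $s_k\le n<s_{k+1}$, with $q_n:=0$ for $n<s_1$, defines a rapid admissible scale.
\end{proof}

\begin{proposition}\label{absorb}
If $X$ is infinite-dimensional and $T$ is uniformly exact, then $\sigma_+\cong T\times\sigma_+$.
\end{proposition}

\begin{proof}
Let $q$ be a rapid admissible scale. Lemma \ref{select}, applied to $Z_q$, gives continuous maps $R_n:X\to X$ with $R_0=\id$, $T\circ R_{n+1}=R_n$ and $q_n(R_n(x))\le1$ for all $x$. If $B:V\to V$ and $d:V\to X$ are continuous, then
\[
c(v):=\sum_{n=0}^\infty R_{n+1}(d(B^nv))
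\]
converges uniformly and satisfies $T\circ c-c\circ B=d$. The surjection $(x_n)_n\mapsto(x_{n+1}-Tx_n)_n$ of $X^{\N_0}$ commutes with the shift, and the shift on its kernel is linearly conjugate to $T$. The assertion follows from Proposition \ref{split} and the Anderson--Kadec theorem.
\end{proof}

It remains to split the shift off $T$. We do this one scalar sequence at a time. For $\ell\in X'$, put
\[
\pi_\ell:X\to\C^{\N_0},\qquad x\mapsto(\ell(T^nx))_{n\ge0},
\]
and let $\sigma_1$ be the shift on $\C^{\N_0}$, so that $\pi_\ell T=\sigma_1\pi_\ell$.

\begin{proposition}\label{rankone}
Let $T$ be uniformly exact with $\dim\ker T=\infty$, and let $p$ be a continuous seminorm on $X$. Then there are $\ell\in X'$ and a continuous map $t:\C^{\N_0}\to X$ such that
\[
t\circ\sigma_1=T\circ t,\qquad\pi_\ell\circ t=\id,\qquad\sup_yp(t(y))\le1.
\]
\end{proposition}

The proof needs two lemmas, in which $T$ and $p$ are as in the proposition. We fix a rapid admissible scale $q$ and put $q_n:=0$ for $n<0$. A \textbf{field} is an entire function $E(w)=\sum_{n\ge0}u_nw^n$ with values in $X$ such that $TE(w)=wE(w)$. Equivalently, $Tu_0=0$ and $Tu_{n+1}=u_n$. For $d\in\N_0$ we set
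\[
\|E\|_d:=\sup_nq_{n-d}(u_n)+\sum_np(u_n)\in[0,\infty].
\]
Note that $\|E\|_{d+1}\le\|E\|_d$ and $\|wE\|_{d+1}=\|E\|_d$.

\begin{lemma}\label{fields}
For every $c\in\C$ there is an $\ell_c\in X'$ such that $\ell_c(E(c))$ is unbounded on the set of fields with $\|E\|_0\le1$.
\end{lemma}

\begin{proof}
Let $x\in\ker(T-c)$ and let $\xi=(x_n)\in Z_q$ be a backward orbit of $x$. Then $E(w):=\sum_n(x_n-cx_{n+1})w^n$ is a field with $E(c)=x$ and
\[
\|E\|_0\le(1+|c|)\Big(\|\xi\|_q+\sum_np(x_n)\Big).
\]
So every eigenvector is the value of a field. Moreover, by openness, there is a zero neighbourhood $U$ such that each $x\in U\cap\ker(T-c)$ equals $E(c)$ for a field with $\|E\|_0\le1$. If $\ker(T-c)$ is infinite-dimensional, then $U\cap\ker(T-c)$ is unbounded. It is then weakly unbounded, and the lemma follows.

Suppose that $\dim\ker(T-c)=s<\infty$. Since $\dim\ker T=\infty$, there are fields $E^0,\dots,E^s$ and functionals $\ell_0,\dots,\ell_s$ such that the entire function $\Delta:=\det(\ell_i\circ E^j)_{i,j}$ does not vanish at $0$. Among all such systems with $\Delta\not\equiv0$, choose one for which the order of $\Delta$ at $c$ is least. The vectors $E^j(c)$ are linearly dependent. After an invertible linear substitution with constant coefficients, we may therefore assume that $E^0(c)=0$. Replacing $E^0$ by the field $E^0/(w-c)$ lowers the order, which is a contradiction.
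\end{proof}

\begin{lemma}\label{unimod}
There are $\ell\in X'$, $d\in\N_0$ and fields $E_m$ such that $\|E_m\|_d\to0$ and $\ell\circ E_m\to1$ locally uniformly on $\C$.
\end{lemma}

\begin{proof}
For $\bl=(\ell^1,\dots,\ell^r)\in(X')^r$, let $J(\bl)$ be the set of all $\ba=(a_1,\dots,a_r)\in\C[w]^r$ for which there are $d$ and fields $E_m$ such that $\|E_m\|_d\to0$ and $\bl\circ E_m\to\ba$ locally uniformly. This is a $\C[w]$-submodule of $\C[w]^r$. We claim:
\begin{itemize}
\item[$(*)$] If $\ell^j(E(c))$ is unbounded on $\{E:\|E\|_d\le1\}$ for some $d$, then there is an $\ba\in J(\bl)$ with $a_j(c)\neq0$.
\end{itemize}
To see this, choose $N$ such that $|\ell^i|\le q_{n-d}$ for all $i$ and all $n\ge N$. Let $\Lambda E$ be the Taylor polynomial of $\bl\circ E$ of degree less than $N$. Since $q$ is rapid, for every $R>0$ there is a constant $C_R$ with
\begin{equation}\label{tail}
\max_{|w|\le R}|\bl(E(w))-(\Lambda E)(w)|\le C_R\|E\|_d.
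\end{equation}
On the finite-dimensional space $\{\Lambda E:\|E\|_d<\infty\}$, consider the seminorm
\[
\rho(\ba):=\inf\{\|E\|_d:\Lambda E=\ba\}.
\]
By (\ref{tail}), the functional $\ba\mapsto a_j(c)$ is unbounded on $\{\rho\le1\}$. In finite dimension this means that it does not vanish identically on $\{\rho=0\}$. By (\ref{tail}) again, $\{\rho=0\}\subset J(\bl)$. This proves $(*)$.

By $(*)$ and Lemma \ref{fields} with $c=0$, the ideal $J(\ell_0)$ contains a polynomial $a\neq0$. Let $c_1,\dots,c_s$ be its zeros, if any, and put $\bl:=(\ell_0,\ell_{c_1},\dots,\ell_{c_s})$. The hypothesis of $(*)$ now holds at every point $c$. If $c=c_i$, it holds for $\ell_{c_i}$. If $a(c)\neq0$, it holds for $\ell_0$, because $a\in J(\ell_0)$. Hence the elements of $J(\bl)$ have no common zero.

By the elementary divisor theorem, $\C[w]^{s+1}$ has a basis $\ba^1,\dots,\ba^{s+1}$ such that $J(\bl)$ is generated by $g_1\ba^1,\dots,g_{s+1}\ba^{s+1}$, where the polynomial $g_1$ divides all $g_i$. It follows that $g_1$ is a non-zero constant, and so $\ba:=\ba^1\in J(\bl)$. As $\ba$ belongs to a basis, there are polynomials $b_j$ with $\sum_jb_ja_j=1$. Put $\ell:=\sum_j\ell^j\circ b_j(T)$, where the $\ell^j$ are the entries of $\bl$. Every field satisfies $\ell\circ E=\sum_jb_j\cdot(\ell^j\circ E)$. Thus the fields that witness $\ba\in J(\bl)$ have the required properties.
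\end{proof}

\begin{proof}[Proof of Proposition \ref{rankone}]
Take $\ell$, $d$ and $E_m(w)=\sum_nu_{m,n}w^n$ from Lemma \ref{unimod}, and put $h_m:=\ell\circ E_m$.

We first treat bounded sequences. Some $h_m$ has no zeros in $\{|w|\le2\}$. The Taylor coefficients $u_n^*$ of $E_m/h_m$ then satisfy
\[
Tu_0^*=0,\qquad Tu_{n+1}^*=u_n^*,\qquad\ell(u_0^*)=1,\qquad\ell(u_n^*)=0\quad(n\ge1),
\]
and $\sum_nu_n^*$ converges absolutely. For bounded $y$, put $t^*(y):=\sum_ny_nu_n^*$. Then $Tt^*(y)=t^*(\sigma_1y)$ and $\pi_\ell t^*(y)=y$, and $p(t^*(y))\le C\|y\|_\infty$ with $C:=\sum_np(u_n^*)$. On $\{\|y\|_\infty\le1\}$, the map $t^*$ is continuous for the product topology.

Next we construct an approximate solution for all sequences. Let $\eta:=1/(1+C)$, and write $\|h\|_1$ for the sum of the moduli of the Taylor coefficients of $h$. After passing to a subsequence, we may assume that
\begin{equation}\label{sum}
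\sum_{m=0}^\infty(m+1)\big(\|E_m\|_d+\|h_m-1\|_1\big)\le\eta.
\end{equation}
The functions $\chi_m(s):=\max\{0,1-||s|-m|\}$, $m\ge0$, form a partition of unity on $\C$, and $|s|\chi_m(s)\le m+1$. Define continuous maps $v_n:\C\to X$ by
\[
v_n(s):=s\sum_{m=0}^\infty\chi_m(s)u_{m,n}.
\]
Then $Tv_0(s)=0$ and $Tv_{n+1}(s)=v_n(s)$. From (\ref{sum}) we obtain $q_{n-d}(v_n(s))\le\eta$ for all $n$ and $s$, as well as
\[
\sum_{n\ge0}\sup_sp(v_n(s))\le\eta,\qquad\sup_s|\ell(v_0(s))-s|+\sum_{n\ge1}\sup_s|\ell(v_n(s))|\le\eta.
\]
Since $q$ is rapid, $t_0(y):=\sum_nv_n(y_n)$ converges uniformly on $\C^{\N_0}$. So $t_0$ is continuous, and it satisfies $t_0\circ\sigma_1=T\circ t_0$, $p(t_0(y))\le\eta$ and $|\ell(t_0(y))-y_0|\le\eta$. Applying the last estimate to $\sigma_1^ny$, we get $\|y-\pi_\ell t_0(y)\|_\infty\le\eta$. The map
\[
t(y):=t_0(y)+t^*(y-\pi_\ell t_0(y))
\]
now has all the stated properties.
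\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\Phi$ be a homeomorphism with $\Phi\circ\sigma_+=T\circ\Phi$. Then $T$ is uniformly exact by Lemma \ref{factor}. Moreover, $\Phi-\Phi(0)$ maps $\ker\sigma_+$ homeomorphically onto $\ker T$. So $\ker T$ is not locally compact, and hence it is infinite-dimensional.

Conversely, let $T$ be uniformly exact with $\dim\ker T=\infty$, and let $(p_j)$ be an increasing fundamental sequence of seminorms. We construct closed invariant subspaces $X=X_0\supset X_1\supset\dots$ on each of which $T$ is uniformly exact and has infinite-dimensional kernel.

Given $X_{j-1}$, apply Proposition \ref{rankone} to $T|_{X_{j-1}}$ and the seminorm $2^jp_j$. This yields a map $t_j:\C^{\N_0}\to X_{j-1}$ and a functional $\ell_j$, which we extend continuously to $X$. Put $\pi_j:=\pi_{\ell_j}$ and $X_j:=X_{j-1}\cap\ker\pi_j$. The map $x\mapsto x-t_j(\pi_jx)$ is a continuous surjection of $X_{j-1}$ onto $X_j$ that commutes with $T$. By Lemma \ref{factor}, $T|_{X_j}$ is uniformly exact. Its kernel is $\ker T\cap X_{j-1}\cap\ker\ell_j$, which is infinite-dimensional.

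We identify $\omega^{\N_0}$ with $(\C^{\N_0})^\N$, write its points as $y=(y^j)_{j\in\N}$, and set
\[
\pi x:=(\pi_jx)_{j\in\N},\qquad t(y):=\sum_{j=1}^\infty t_j(y^j).
\]
The series converges uniformly, because $p_j(t_j(y^j))\le2^{-j}$. Thus $t$ is continuous, $t\circ\sigma_+=T\circ t$ and $\pi T=\sigma_+\pi$. For $i>j$, the range of $t_i$ lies in $X_j\subset\ker\pi_j$. Therefore
\[
\pi_jt(y)=y^j+\sum_{i<j}\pi_jt_i(y^i).
\]
These equations can be solved successively for $y^1,y^2,\dots$, and the solutions depend continuously on the left-hand sides. So $\pi\circ t$ is a homeomorphism of $\omega^{\N_0}$ that commutes with $\sigma_+$.

Consequently, $s:=t\circ(\pi\circ t)^{-1}$ is a continuous right inverse of $\pi$ with $s\circ\sigma_+=T\circ s$. As in Proposition \ref{split}, this gives $T\cong T'\times\sigma_+$ with $T':=T|_{\ker\pi}$. Using Proposition \ref{absorb} in the last step, we conclude that
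\[
T\cong T'\times\sigma_+\cong T'\times\sigma_+\times\sigma_+\cong T\times\sigma_+\cong\sigma_+.\qedhere
\]
\end{proof}

\section{Conjugacy and the Growth of the Symbol}\label{s4}

Let $\Exp$ be the space of entire functions of exponential type, and let $M_f(r):=\max_{|z|\le r}|f(z)|$. Every continuous functional on $H(\C)$ is of the form
\[
\ell_g(f):=\sum_{n=0}^\infty\frac{g^{(n)}(0)f^{(n)}(0)}{n!}
\]
with a unique $g\in\Exp$. We have $\ell_g(e_\lambda)=g(\lambda)$ and $\ell_g\circ\varphi(D)=\ell_{g\varphi}$. By Cauchy's estimates, $|g(\lambda)|\le Ce^{R|\lambda|}$ implies $|\ell_g(f)|\le C'M_f(R')$ for each $R'>R$, where $C'$ depends only on $C$, $R$ and $R'$.

The next lemma says that the set where $\varphi$ is exponentially large is a sufficient set, in the spirit of L. Ehrenpreis and of \cite{Sc}.

\begin{lemma}\label{suff}
Let $\varphi$ be as in Theorem \ref{thm2}(1). Then there is an $\varepsilon>0$ such that the set $G:=\{\lambda:|\varphi(\lambda)|\ge2e^{2\varepsilon|\lambda|}\}$ has the following properties.
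\begin{enumerate}
\item[(1)] For every $k>0$ there is a $C$ such that each $g\in\Exp$ with $|g(\lambda)|\le e^{k|\lambda|}$ on $G$ satisfies $|g(\lambda)|\le Ce^{C|\lambda|}$ on $\C$.
\item[(2)] If $g\in\Exp$ and $|g(\lambda)|\le e^{-\varepsilon|\lambda|}$ on $G$, then $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H:=H_{K(\varphi)}$. If $H\le0$ on a half-plane $\{\lambda:\Ree(u\lambda)<0\}$, then $K(\varphi)$ lies in the ray through $u$. Hence every such half-plane contains a point of the unit circle $\T$ at which $H>0$. By compactness, finitely many points $\zeta_j\in\T$ with $H(\zeta_j)>0$ serve for all half-planes. The rays through these points cut the plane into sectors of opening less than $\pi$.

Choose $\varepsilon,\delta\in(0,1/2)$ such that $H(\lambda)\ge3\varepsilon|\lambda|$ on all discs $|\lambda-r\zeta_j|\le\delta r$ with $r>0$. For large $r$, the exceptional discs of $\varphi$ that meet such a disc have total diameter less than $\delta r$. So there is an $R>0$ such that, for all $r\ge R$ and all $j$, some circle with centre $r\zeta_j$ and radius at most $\delta r$ lies in $G$.

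In the situation of (1), the maximum principle gives $|g(r\zeta_j)|\le e^{2kr}$ for $r\ge R$. By the Phragm\'en--Lindel\"of theorem, applied in each sector,
\[
|g(\lambda)|\le\max\{1,M_g(R)\}\,e^{k'|\lambda|}\qquad(\lambda\in\C),
\]
where $k'$ does not depend on $g$. If the numbers $M_g(R)$ were unbounded, a sequence of the functions $g/M_g(R)$ would converge locally uniformly to a non-zero entire function that vanishes at $r\zeta_1$ for all $r\ge R$. This is impossible, and (1) follows.

In the situation of (2), we get $|g(r\zeta_j)|\le e^{-\varepsilon r/2}$ for $r\ge R$. Then $g$ is bounded in each sector. So it is constant, and the constant is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(1)]
The symbol has infinitely many zeros. Otherwise $\varphi=Pe_a$ with a polynomial $P$, and $K(\varphi)=\{a\}$ would lie in a ray. Hence $\ker\varphi(D)$ is infinite-dimensional. By Theorem \ref{thm3}, it suffices to show that $\varphi(D)$ is uniformly exact.

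Take $\varepsilon$ and $G$ from Lemma \ref{suff}. Let $Z$ be the Fr\'echet space of backward orbits $\xi=(f_n)$ with
\[
\nu(\xi):=\sup_{n\ge1}2^nM_{f_n}(\varepsilon n)<\infty,
\]
endowed with the seminorms of $H(\C)^{\N_0}$ and $\nu$, and let $L\xi:=f_0$. The sets
\[
W_{k,\delta}:=\{\xi\in Z:\nu(\xi)\le\delta,\ M_{f_n}(k)\le\delta\textnormal{ for }0\le n\le k\}\qquad(k\in\N,\ \delta>0)
\]
form a basis of zero neighbourhoods. For $\lambda\in G$, the backward orbit $\xi_\lambda:=(\varphi(\lambda)^{-n}e_\lambda)_n$ satisfies
\[
\nu(\xi_\lambda)\le e^{-\varepsilon|\lambda|}\qquad\textnormal{and}\qquad\delta e^{-k|\lambda|}\xi_\lambda\in W_{k,\delta}.
\]

If $|\ell_g|\le1$ on $L(W_{k,\delta})$, it follows that $\delta|g(\lambda)|\le e^{k|\lambda|}$ on $G$. By Lemma \ref{suff}(1), the polar of $L(W_{k,\delta})$ is equicontinuous. By the bipolar theorem, the closure of $L(W_{k,\delta})$ is a zero neighbourhood. A continuous linear map between Fr\'echet spaces with this property is open, by the successive approximation argument in the proof of the open mapping theorem (see \cite{MV}). In particular, $L(B)$ is a zero neighbourhood, where $B:=\{\nu\le1\}$.

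If $|\ell_g|\le1$ on $L(B)$, then $|g(\lambda)|\le e^{-\varepsilon|\lambda|}$ on $G$, and $g=0$ by Lemma \ref{suff}(2). So the absolutely convex set $L(B)$ is also dense. Therefore $H(\C)=L(B)+L(B)$. This means that every entire function has a backward orbit with $M_{f_n}(\varepsilon n)\le2^{1-n}$ for all $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(2)]
For $u\neq0$, the map $f\mapsto f(u\,\cdot)$ conjugates $\varphi(D)$ and $\varphi(D/u)$. We may therefore assume that $K(\varphi)\subset[0,1]$.

Suppose that $\varphi(D)$ is quasi-conjugate to $\sigma_+$. By Lemma \ref{factor}, the functions $f$ in a dense set $\mathcal D\subset H(\C)$ have backward orbits $(f_n)$ that tend to $0$ uniformly. Choose first $N\in\N$ and then $m>N$ such that, for all $f\in\mathcal D$,
\begin{equation}\label{small}
M_{f_n}(2)\le1\quad(n\ge N),\qquad M_{f_m}(N+2)\le1.
\end{equation}
We show that $f(-N)$ is bounded on $\mathcal D$, which contradicts density.

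The function $g_n:=e_{-N}\varphi^n$ has $K(g_n)\subset[-N,n-N]$. By the P\'olya representation (see \cite{Le}), $g_n(z)$ is the integral of $e^{\zeta z}$ times the Borel transform of $g_n$, divided by $2\pi i$, over the boundary of the rectangle $[-N-1,n]+i[-1,1]$. Cutting this contour at the imaginary axis, we write $g_n=a_n+b_n$ for $N<n\le m$, with
\[
K(a_n)\subset[-N-1,0]+i[-1,1],\qquad K(b_n)\subset[0,n]+i[-1,1].
\]
For $n=N$, the same inclusions hold with $a_N:=g_N$ and $b_N:=0$. Since $g_n=\varphi g_{n-1}$, we have
\[
c_n:=a_n-\varphi a_{n-1}=\varphi b_{n-1}-b_n\qquad(N<n\le m).
\]
The first expression shows that $K(c_n)\subset\{\Ree\zeta\le1,\ |\Imm\zeta|\le1\}$, and the second shows that $K(c_n)\subset\{\Ree\zeta\ge0\}$. Thus $c_n$ has exponential type less than $2$. Also, $a_m$ has exponential type less than $N+2$.

Now $\ell_{a_N}(f_N)=(\varphi(D)^Nf_N)(-N)=f(-N)$ and $\ell_{a_n}(f_n)-\ell_{a_{n-1}}(f_{n-1})=\ell_{c_n}(f_n)$. Hence
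\[
f(-N)=\ell_{a_m}(f_m)-\sum_{n=N+1}^m\ell_{c_n}(f_n).
\]
By (\ref{small}), the right-hand side is bounded independently of $f\in\mathcal D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The square and the $n$-th power of a full shift over $\omega$, that is, its product with itself and its $n$-th iterate, are full shifts over $\omega^2$ and $\omega^n$. These spaces are homeomorphic to $\omega$. Moreover, the hypotheses of Theorems \ref{thm1} and \ref{thm2}(1) are preserved when $\varphi$ is replaced by $\lambda\varphi$. This gives (1).

Every Polish space $M$ has a closed embedding $\iota$ into $\omega$. If $S:M\to M$ is continuous, then $x\mapsto(\iota(S^nx))_{n\ge0}$ is a closed embedding into $\omega^{\N_0}$ that intertwines $S$ and $\sigma_+$. If $S$ is a homeomorphism, the same formula with $n\in\Z$ works for $\sigma$. This gives (2).
\end{proof}

The following construction is a continuous version of the measurable coding of M. Murillo-Arcila and A. Peris \cite{MP}.

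\begin{proof}[Proof of Theorem \ref{thm4}]
By Picard's theorem, $\varphi$ takes uncountably many values of modulus one, and only countably many of them are critical values. So there are an open interval $I$ and a non-constant analytic curve $\gamma$ on $I$ with $\varphi(\gamma(t))=e^{it}$. For $u\in C_c^\infty(I)$, put
\[
f_n:=\int_Iu(t)e^{int}e_{\gamma(t)}\,dt\qquad(n\in\Z).
\]
Then $\varphi(D)f_n=f_{n+1}$, and two integrations by parts show that $\sum_nf_n$ converges absolutely in $H(\C)$. The functions $f_0$ form a dense subspace, since $g$ vanishes on $\gamma(I)$ if $\ell_g$ annihilates all of them. Choose such sequences $(f_n^j)_n$, $j\in\N$, with $\{f_0^j:j\in\N\}$ dense, and choose $N_j\in\N$ with
\begin{equation}\label{tails}
\sum_{|n|>N_j}M_{f_n^j}(j)\le2^{-j}.
\end{equation}
For $h\in H(\C)$, set
\[
\kappa_j(h):=\prod_{|m|\le N_j}\max\{0,1-3|h(m)-j|\},\qquad\Phi(h):=\sum_{j=1}^\infty\sum_{n\in\Z}\kappa_j(\tau^nh)f_{-n}^j.
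\]
If $j>|h(0)|+1$ and $|n|\le N_j$, then $\kappa_j(\tau^nh)=0$ because of the factor with $m=-n$. By (\ref{tails}), the double series therefore converges absolutely, locally uniformly in $h$. So $\Phi$ is continuous, and a shift of the index $n$ gives $\Phi\circ\tau=\varphi(D)\circ\Phi$. If $h(m)=j$ for $|m|\le N_j$ and $h$ vanishes at the other integers, then $\Phi(h)=f_0^j$. Thus $\Phi$ has dense range.

Conversely, suppose that $\varphi(\alpha)=0$ and that $\Phi$ is continuous with $\Phi\circ\varphi(D)=\tau\circ\Phi$. For a polynomial $P$ and $n>\deg P$, we have $\varphi(D)^n(Pe_\alpha)=0$, and hence $\tau^n\Phi(Pe_\alpha)=\Phi(0)=\tau^n\Phi(0)$. Since $\tau$ is injective and the functions $Pe_\alpha$ are dense, $\Phi$ is constant. So a quasi-conjugacy can exist only if $\varphi$ has no zeros, that is, if $\varphi=be_a$.
\end{proof}

\begin{remark}
For an arbitrary symbol, Theorem \ref{thm3} and Theorem \ref{thm2}(2) show that $\varphi(D)\cong\sigma_+$ if and only if $\varphi(D)$ is uniformly exact. Indeed, the proof of Theorem \ref{thm2}(2) excludes uniform exactness when $K(\varphi)$ lies in a ray, and in all other cases the kernel is infinite-dimensional. We do not know how to express this condition through the growth of $\varphi$ when that growth is irregular.

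The operators with $K(\varphi)$ in a ray have no common model. The dimension of the kernel is a conjugacy invariant, so the operators $D^n$, $n\in\N$, are pairwise non-conjugate. By \cite{DL}, the degree is a complete invariant among polynomial symbols. We leave open the classification of the remaining symbols of this kind, for instance of $c+e_1$ with $c\neq0$ and of the transcendental symbols of type zero.
\end{remark}

\end{document}
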